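\documentclass[twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,braket}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Optimal quantum version of the k-NN classifier based on a quantum selection algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present a quantum selection algorithm of optimal query complexity and build on it a quantum k-nearest neighbors (k-NN) classifier that never lists the neighbors. Given $N$ training patterns drawn independently from any distribution, with any distance and a fixed number of classes, it returns the class chosen by the classical k-NN algorithm with probability $1-\varepsilon$, using $O(\sqrt N/\varepsilon)$ queries for every $k$. The best previous bound known to us is $O(\sqrt{kN})$. We prove that the new bound is optimal for all $\varepsilon$ between order $1/\sqrt k$ and a constant. A second version has bounded error on every training set and an average cost of $O(\sqrt N\log k\log\log k)$, which is optimal up to the last factor. Under standard smoothness and noise conditions, $Q$ queries give the error rate of the best classical classifier with $\min(N,Q^2)$ patterns, and no quantum classifier has a better rate. The selection algorithm also removes the logarithmic factors from the bound of Nayak and Wu, and reproduces the output distribution of the $(m,p)$ sorting algorithm of Quezada et al. with $O(\sqrt m)$ queries instead of order $m\sqrt{m!}$.
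\end{abstract}

\maketitle

\section{Introduction}

A supervised classifier predicts the class of a new pattern from $N$ labeled examples. One of the oldest is the k-nearest neighbors (k-NN) algorithm, introduced by Fix and Hodges in 1951 \cite{FH}, in which the $k$ closest examples vote. Its error approaches the least possible one when $k$ grows suitably with $N$, and its best rates of convergence are reached when $k$ is a power of $N$ \cite{AT,CD}. The dependence of its cost on $k$ is therefore as relevant as the dependence on $N$.

Quantum computers speed up both searching and voting. In 1996, D\"urr and H\o yer found the minimum of $N$ values with $O(\sqrt N)$ queries \cite{DH}, and D\"urr et al. later found the $k$ least values with $O(\sqrt{kN})$ \cite{DHHM}. In 1999, Nayak and Wu determined the cost of finding an element of approximately given rank up to logarithmic factors, and stated their belief that these factors could be removed from the upper bound \cite{NW}. Ambainis and de Wolf showed that the majority of $N$ uniformly random bits has an average cost between $\Omega(\sqrt N)$ and $O(\sqrt N\log^2N)$ \cite{AdW}. In 2023, Liu et al. used quantum counting to decide an election at a cost inversely proportional to the margin of victory \cite{Liu}.

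Quantum versions of k-NN have followed two routes. The first replaces the vote of the $k$ nearest patterns by samples from a distribution that favors near patterns. It was taken by Schuld et al. in 2014 \cite{Schuld} and by Quezada, Dong and Sun in 2022 \cite{QDS}, and it produces a classifier different from k-NN. The second finds the neighbors. Wiebe et al. did so for the nearest one \cite{WKS}, and Basheer et al. for general $k$ with $O(\sqrt{kN})$ queries \cite{BAG}. Later work extends the search for $k$ minima to approximately known values \cite{GJW}. To our knowledge, $O(\sqrt{kN})$ is the best bound so far for obtaining the k-NN class, and it is optimal for worst-case data.

Here we show that the factor $\sqrt k$ disappears under the usual assumption of statistical learning, namely that the training patterns are independent and identically distributed (i.i.d.). Nothing is assumed about their distribution. Our main result, Theorem \ref{thm:main}, is that agreeing with the classical k-NN algorithm with probability $1-\varepsilon$ costs
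\begin{equation}
\Theta\big(\sqrt N/\varepsilon\big)
\end{equation}
queries, for $\varepsilon$ between order $1/\sqrt k$ and a constant. The reason is that a vote among $k$ random neighbors is seldom decided by much less than $\sqrt k$. Both the boundary of the neighborhood and the votes inside it may then be determined with an error of that order, and each of these tasks costs $O(\sqrt N)$. The idea of counting only as precisely as the margin requires comes from \cite{AdW,Liu}, which treat the case $k=N$, where there is no neighborhood to find.

Section \ref{sec:cl} describes the classical algorithm and bounds the probability of a close vote. Section \ref{sec:prev} reviews the earlier quantum versions and the tools we need. The selection algorithm is given in section \ref{sec:sel} and the classifier in section \ref{sec:knn}. Section \ref{sec:res} proves their optimality as a classification method and compares them with earlier proposals, and section \ref{sec:con} concludes.

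\section{Classical k-NN algorithm}\label{sec:cl}

Let $E=\{(x^1,c^1),\dots,(x^N,c^N)\}$ be a training set with classes in $\{1,\dots,L\}$. The number $L\ge2$ is fixed, and constants in the classification bounds may depend on it. Let $x^\omega$ be the pattern to be classified and $d_i=d(x^\omega,x^i)$. We order the training patterns by distance, breaking ties by index, and write $r(t)$ for the rank of an element $t$. The nearest pattern has rank $1$.

For $1\le k\le N$, let $V_c$ be the number of patterns of class $c$ and rank at most $k$. The k-NN algorithm returns the class with the largest $V_c$, and the least such class in case of a tie. Equivalently, it returns the class with the largest \emph{score}
\begin{equation}
s_c=V_c-c/L .
\end{equation}
The \emph{margin} $\Gamma$ is the difference between the two largest scores. It always satisfies $1/L\le\Gamma\le k+1$.

\begin{lemma}\label{lem:margin}
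If the pairs $(x^i,c^i)$ are i.i.d., then for every $x^\omega$ and every $t>0$,
\begin{equation}
\Pr[\Gamma\le t]\le At/\sqrt k,\qquad A=L^{7/2}.
\end{equation}
\end{lemma}

\begin{proof}
We first show that $(V_1,\dots,V_L)$ is a mixture of multinomial vectors with $k$ trials. This is clear for $k=N$, so let $k<N$. Attach to each pattern an independent uniform number $\tau_i\in[0,1]$, and order by the keys $(d_i,\tau_i)$. Relabeling the patterns in increasing order of $\tau_i$ leaves them i.i.d. and turns this order into the original one. The votes thus have the same law under both orders. The law of a key has no atoms. Hence, given the $(k+1)$-th least key, the $k$ patterns below it form an i.i.d. sample from the law conditioned on having a smaller key. Their votes are multinomial.

Next, if $Z$ is binomial with $s\ge1$ trials and any success probability, then for $y\ge0$,
\begin{equation}\label{eq:binom}
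\Pr[\,|2Z-s|\le y\,]\le (y+1)/\sqrt s .
\end{equation}
For $y\ge s/2$ the right side exceeds $1$. Otherwise, at most $y+1$ values $z$ qualify, all in $(s/4,3s/4)$. The probability of $z$ is largest when the success probability is $z/s$. By Stirling's bounds it is then at most $\sqrt{s/(2\pi z(s-z))}<1/\sqrt s$.

If $\Gamma\le t$, the two leading classes $a,b$ satisfy $|V_a-V_b|\le t+1$ and $V_a+V_b\ge k/L$. For a fixed pair of classes in a multinomial vector, $V_a$ is binomial given $V_a+V_b$. Equation \eqref{eq:binom} and a union bound give
\[
\Pr[\Gamma\le t]\le\binom L2(t+2)\sqrt{L/k}.
\]
The event is empty for $t<1/L$. For $t\ge1/L$, use $t+2\le(2L+1)t$ and $\binom L2(2L+1)\le L^3$.
\end{proof}

\section{Previous quantum versions of the k-NN algorithm}\label{sec:prev}

A \emph{query} is an application, possibly controlled, of
\begin{equation}
\ket{i}\ket{z}\longmapsto\ket{i}\ket{z\oplus(d_i,c^i)} .
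\end{equation}
It amounts to coherent access to the training set and an evaluation of the distance. As in \cite{QDS,BAG}, the cost of providing this access is counted separately. We assume that distances are compared exactly and that the training set has not been preprocessed.

The $(m,p)$ sorting algorithm of Quezada et al. \cite{QDS} prepares $m$ copies of the uniform superposition of the data, and applies $p$ Grover iterations to amplify the $m$-tuples that are in increasing order. With complete amplification, the first register yields rank $r$ with probability
\begin{equation}\label{eq:law}
P_m(r)=\binom{N-r}{m-1}\Big/\binom Nm .
\end{equation}
For $N\gg m$ this requires $p\approx\frac\pi4\sqrt{m!}$ iterations, each of which reflects about a state of $m$ registers and so costs $\Theta(m)$ queries. Their classifier returns the mode of $k$ classes sampled in this way.

Expression \eqref{eq:law} is also the law of the nearest element of a random $m$-subset (see, e.g., \cite{Wu}). That classifier is thus a bagged 1-NN rule \cite{BCG}, and a classical computer can run it with $km$ queries.

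The algorithms that obtain the actual k-NN class \cite{DHHM,BAG} list the $k$ nearest patterns and count their votes classically. Miyamoto et al. \cite{MIK} locate a threshold by quantum counting, but then also list the elements below it.

We use three known results. In the first two, $S$ is a subset of a universe of $U=O(N)$ elements, and membership in $S$ is decided with $O(1)$ queries.

\emph{Counting.} Let $0<v\le B=O(N)$. With
\begin{equation}\label{eq:count}
O\big(v^{-1}\sqrt{BN}\,\log(1/\delta)\big)
\end{equation}
queries one obtains a number that, if $|S|\le B$, is within $v$ of $|S|$ with probability at least $1-\delta$. Indeed, by \cite[Thm.~12]{BHMT}, amplitude estimation with $T$ iterations has error at most $2\pi\sqrt{|S|U}/T+\pi^2U/T^2$ with probability at least $8/\pi^2$. Take $T=\lceil8\sqrt{BU}/v\rceil$ and the median of $O(\log(1/\delta))$ runs.

\emph{Sampling.} Let $1\le s\le U$. With $O(\sqrt{N/s})$ queries one obtains either a uniformly random element of $S$ or a report of failure. If $|S|\ge s$, failure has probability at most $1/2$. This is the search algorithm of \cite{BBHT}, stopped after a fixed number of queries.

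\emph{Lower bound} \cite[Cor.~1.2]{NW}. Distinguishing $N$-bit strings of weight $\ell$ from those of weight $\ell'$, with any constant error below $1/2$, requires
\begin{equation}\label{eq:NW}
\Omega\Big(\sqrt{N/D}+\sqrt{\bar\ell(N-\bar\ell)}\big/D\Big)
\end{equation}
queries. Here $D=|\ell-\ell'|$, and $\bar\ell$ is whichever of the two weights is farther from $N/2$.

\section{The $(k,w)$ selection algorithm}\label{sec:sel}

The task of this section is to find an element whose rank lies between $k$ and $k+w$, where $0<w\le N$. As in classical selection by sampling \cite{FR} and in \cite{NW}, we enclose the target between two elements and repeatedly narrow the enclosure. We narrow it on a fixed schedule, so the early steps are cheap and can be made very reliable.

To avoid boundary cases, add dummy elements of known ranks $k-N,\dots,0$ and $N+1,\dots,k+N$. They have no class, and the universe now has $2N+1$ elements. A pair $(a,b)$ is a \emph{$u$-bracket} if
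\begin{equation}
\tfrac u2\le k-r(a)\le u,\qquad \tfrac u2\le r(b)-k\le u .
\end{equation}
For $w\ge4$ the algorithm is as follows.

\begin{enumerate}
\item Let $J\ge0$ be the least integer with $2^Jw\ge N$. Let $a$ and $b$ be the dummies of ranks $k-N$ and $k+N$.

\item For $j=J,\dots,1$, put $u=2^jw$ and $I=\{t:a\le t\le b\}$, and perform $T_j=100(j+3)$ trials. A trial consists of three steps.
\begin{enumerate}
\item Sample $t\in I$ with $s=u$. If this fails, end the trial.
\item Obtain an estimate $\tilde r$ of $r(t)$. For a dummy the rank is known. Otherwise, count the real elements up to $t$, with $B=k+u$, $v=u/32$ and failure probability $2^{-j-3}/T_j$.
\item If $|\tilde r-(k-3u/8)|\le3u/32$, record $t$ as a lower candidate. If $|\tilde r-(k+3u/8)|\le3u/32$, record it as an upper candidate.
\end{enumerate}
After the $T_j$ trials, replace $a$ by a lower candidate and $b$ by an upper candidate, when these exist.

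\item Return $b$.
\end{enumerate}

\begin{theorem}\label{thm:sel}
Let $1\le k\le N$, $0<w\le N$ and $0<\delta<1/2$. With probability at least $1-\delta$, an element $b$ with $k\le r(b)\le k+w$ can be found using at most
\begin{equation}\label{eq:selcost}
O\Big(\Big(\frac{\sqrt{kN}}{w}+\sqrt{\frac Nw}\,\Big)\log\frac1\delta\Big)
\end{equation}
queries.
\end{theorem}

\begin{proof}
Suppose first that $w\ge4$. Since $N\le2^Jw<2N$, the initial pair is a $2^Jw$-bracket. Assume that level $j$ starts with a $u$-bracket. Then $u\le|I|\le3u$, and every rank in $I$ is at most $k+u$, so both subroutines are used within their hypotheses.

Except with probability $2^{-j-3}$, all rank estimates of the level are within $u/32$ of the truth. In that case every candidate has rank within $u/8$ of $k-3u/8$ or of $k+3u/8$, respectively. A lower and an upper candidate then form a $(u/2)$-bracket.

In the same case, any sampled element with rank within $u/16$ of one of the two centers is recorded. Each of these two windows lies in $I$ and contains at least $\lfloor u/8\rfloor\ge u/16$ elements, because $u\ge8$. A trial therefore hits a given window with probability at least $\frac12\cdot\frac{u/16}{3u}=\frac1{96}$. The probability that some window is never hit is at most $2e^{-(j+3)}\le2^{-j-3}$.

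Level $j$ thus fails with probability at most $2^{-j-2}$. Summing over $j\ge1$, the final pair is a $w$-bracket with probability at least $3/4$.

Every call has a fixed cost, whether or not earlier levels succeeded. Level $j$ makes $O(j)$ trials, and each costs $O(j\sqrt{(k+u)N}/u)$ queries. The total is
\[
O\Big(\sum_{j\ge1}j^2\Big[\frac{\sqrt{kN}}{2^jw}+\sqrt{\frac N{2^jw}}\,\Big]\Big)
=O\Big(\frac{\sqrt{kN}}w+\sqrt{\frac Nw}\Big).
\]
To reach failure probability $\delta$, make $O(\log(1/\delta))$ independent runs and return the median output. It lies in the required range whenever most outputs do.

Now let $w<4$. We may assume $w\ge1/2$, since all $w<1$ describe the same task. Replace each element by eight consecutively ordered copies, and apply the above with parameters $(8N,\,8k-7,\,8w)$. The output has a rank $r'$ between $8k-7$ and $8k-7+8w$. It is a copy of the element of rank $\lceil r'/8\rceil\in[k,k+w]$, which is a dummy if $r'>8N$. The bound \eqref{eq:selcost} is unchanged.
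\end{proof}

The algorithm only compares elements, and it acts on a constant number of quantum registers. Its output is a real element whenever it succeeds and $k+w<N+1$. By reversing the order if necessary, we may assume $k\le(N+1)/2$. For constant $\delta$ and $1/2\le w\le N/4$, expression \eqref{eq:selcost} then matches the lower bound $\Omega(\sqrt{N/w}+\sqrt{k(N-k)}/w)$ for approximate selection proved in \cite{NW}. In particular, an $\epsilon$-approximate median costs $O(1/\epsilon)$ queries, whereas the algorithm of \cite{NW} uses $O(\epsilon^{-1}\log\epsilon^{-1}\log\log\epsilon^{-1})$.

Selection also performs the task of the $(m,p)$ algorithm, for any decreasing profile of probabilities.

\begin{corollary}\label{cor:sort}
Let $P(1)\ge\dots\ge P(N)$ be a probability distribution and $0<\varepsilon<1/2$. An element whose rank has a law within total variation distance $\varepsilon$ of $P$ can be produced with an expected number of queries
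\[
O\big(\sqrt{NP(1)}\;\varepsilon^{-1}\log\varepsilon^{-1}\big).
\]
For the law \eqref{eq:law} and constant $\varepsilon\le1/10$, the optimal cost is $\Theta(\sqrt m)$.
\end{corollary}

\begin{proof}
Put $P(N+1)=0$ and draw $K$ with probability $K\,[P(K)-P(K+1)]$. A uniform rank in $\{1,\dots,K\}$ then has law $P$, and $\E[1/K]=P(1)$. Apply Theorem \ref{thm:sel} with parameters $(K,\varepsilon K/3,\varepsilon/3)$. Then sample a real element $t\le b$ with $s=K$, repeating until the failure probability is at most $\varepsilon/3$. The two failure events and the excess of $r(b)$ over $K$ each contribute at most $\varepsilon/3$ to the distance. The cost is $O(\sqrt{N/K}\,\varepsilon^{-1}\log\varepsilon^{-1})$, and $\E\sqrt{N/K}\le\sqrt{NP(1)}$ by concavity. For \eqref{eq:law} we have $NP_m(1)=m$.

For the lower bound, give distance $0$ to $\ell=\lceil N/m\rceil$ elements and distance $1$ to the rest. The output has distance $0$ with probability at least $1-(1-\ell/N)^m-\varepsilon>1/2$. Two runs distinguish weight $\ell$ from weight $0$ with error at most $1/4$. Stopping at twelve times the expected cost adds at most $1/12$ to the error, and \eqref{eq:NW} gives $\Omega(\sqrt{N/\ell})=\Omega(\sqrt m)$.
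\end{proof}

For the particular law \eqref{eq:law}, $O(\sqrt m)$ queries are also reached by applying \cite{DH} to a stored random $m$-subset. Corollary \ref{cor:sort} needs no such storage.

\section{Quantum version of the k-NN algorithm based on the $(k,w)$ selection algorithm}\label{sec:knn}

The classifier has a resolution $0<W\le k$ and failure probabilities $\delta_0,\delta_1,\ldots<1/2$. Put $w_j=2^jW$, and let $J$ be the largest index with $w_J\le k$. For $j=J,J-1,\dots,0$, it performs the following round.

\begin{enumerate}
\item Find $b$ with the $(k,w_j)$ selection algorithm, with failure probability $\delta_j/2$.

\item For each class $c$, count the patterns $t\le b$ of class $c$, with $B=2k$, $v=w_j$ and failure probability $\delta_j/(2L)$. Subtract $c/L$ from the result to obtain an estimated score $\tilde s_c$.

\item If the largest estimated score exceeds all the others by more than $3w_j$, or if $j=0$, return its class and stop.
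\end{enumerate}

The algorithm is not told the margin. The next theorem holds for every training set, random or not.

\begin{theorem}\label{thm:inst}
(a) With $\delta_j=\exp(-2^{j/2})$, the classifier makes at most $O(\sqrt{kN}/W)$ queries. Its output differs from the k-NN class with probability at most
\begin{equation}\label{eq:tail}
3\exp\Big(-\sqrt{\Gamma/(12W)}\Big).
\end{equation}

(b) Let $0<\delta\le1/3$, $W=1/(7L)$ and $\delta_j=\delta/(4(j+1)^2)$. The classifier returns the k-NN class with probability at least $1-\delta$. It never makes more than $O(\sqrt{kN}\log(1/\delta))$ queries, and its expected number of queries is
\begin{equation}\label{eq:exp}
O\Big(\frac{\sqrt{kN}}{\Gamma}\,\log\frac{\log 4k}{\delta}\Big).
\end{equation}
\end{theorem}

\begin{proof}
Since $w_j\le k$, expressions \eqref{eq:count} and \eqref{eq:selcost} show that round $j$ costs
\begin{equation}\label{eq:round}
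O\Big(\frac{\sqrt{kN}}{2^jW}\log\frac1{\delta_j}\Big).
\end{equation}
Call a round \emph{good} if all its subroutines succeed. This has probability at least $1-\delta_j$, independently of the other rounds.

In a good round, the patterns up to $b$ are the $k$ nearest ones and at most $w_j$ others. Hence $-w_j\le\tilde s_c-s_c\le2w_j$ for all $c$, and each difference of scores is estimated to within $3w_j$. This has two consequences. A class that leads by more than $3w_j$ in a good round is the k-NN class. Also, if $\Gamma>6w_j$, a good round stops the algorithm with that class.

Suppose $\Gamma>6W$, and let $j^*$ be the largest integer with $6\cdot2^{j^*}W<\Gamma$. Then $2^{j^*}\ge\Gamma/(12W)$. Moreover $j^*<J$, because $\Gamma\le2k<4w_J$. If the executed rounds with $j\ge j^*$ are all good, the algorithm stops by round $j^*$ with the right class. Therefore
\begin{equation}\label{eq:err}
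\Pr[\text{error}]\le\sum_{j\ge j^*}\delta_j .
\end{equation}

(a) The costs \eqref{eq:round} sum to $O(\sqrt{kN}/W)$, since $\sum_j2^{-j/2}$ converges. If $\Gamma\le6W$, expression \eqref{eq:tail} exceeds $1$. Otherwise put $y=2^{j^*/2}\ge1$. The sum \eqref{eq:err} is at most $e^{-y}\sum_{i\ge0}\exp(1-2^{i/2})<3e^{-y}$, which proves \eqref{eq:tail}.

(b) Here $\Gamma\ge1/L>6W$ always holds, and $\sum_j\delta_j<\delta$. Summing \eqref{eq:round} over all rounds gives the maximum cost. The rounds $j\ge j^*$ together cost at most \eqref{eq:exp}, since $j^*<J=O(\log2k)$. Round $j^*-i$ costs at most $2^i$ times that bound. It is reached only if the $i$ preceding rounds were not good, which has probability at most $4^{-i}$. These contributions form a convergent series.
\end{proof}

For constant $\delta$, version (b) is never worse in order than listing the neighbors. Both versions use a constant number of quantum registers, whatever the value of $k$.

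\section{Results and discussion}\label{sec:res}

\subsection{Agreement with the classical k-NN algorithm}

\begin{theorem}\label{thm:main}
Let $1\le k\le N$, and let the training set be i.i.d. Probabilities and averages are taken over the training set and the measurements.

(a) For every $0<\varepsilon<1$ there is an algorithm making at most $O(\sqrt N/\varepsilon)$ queries that, for every distribution, distance and $x^\omega$, returns the k-NN class with probability at least $1-\varepsilon$.

(b) There is an absolute constant $\varepsilon_0>0$ such that, for $\varepsilon\le\varepsilon_0$, every algorithm with this guarantee makes
\[
\Omega\big(\min\{\sqrt N/\varepsilon,\ \sqrt{kN}\}\big)
\]
queries. Thus the complexity is $\Theta(\sqrt N/\varepsilon)$ for $\varepsilon_0/\sqrt k\le\varepsilon\le\varepsilon_0$.

(c) The algorithm of Theorem \ref{thm:inst}(b), which errs with probability at most $\delta$ on every training set, makes on average
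\[
O\Big(\sqrt N\,\log(2k)\,\log\frac{\log4k}{\delta}\Big)
\]
queries for every distribution. For some distribution, every algorithm with error at most $1/3$ on every training set makes on average $\Omega(\sqrt N\log 2k)$ queries.
\end{theorem}

\begin{proof}
\emph{Upper bounds.} Averaging \eqref{eq:tail} and applying Lemma \ref{lem:margin}, the probability of disagreement is at most
\[
3\int_0^\infty e^{-y}\Pr[\Gamma\le12Wy^2]\,dy\le\frac{72AW}{\sqrt k}.
\]
The choice $W=\varepsilon\sqrt k/(72A)$ proves (a). The same lemma gives
\[
\E\frac1\Gamma=\int_{1/L}^\infty\frac{\Pr[\Gamma\le t]}{t^2}\,dt\le\frac{A\ln(L\sqrt k)+1}{\sqrt k},
\]
where we split the integral at $t=\sqrt k$. With \eqref{eq:exp}, this proves the upper bound in (c).

\emph{A hard distribution.} Let each training pair be $(x^\omega,2)$ with probability $k/(2N)$, and $(x',1)$ otherwise, for a fixed $x'\ne x^\omega$. The training set is then an $N$-bit string, whose weight $K$ is the number of patterns of class $2$. The k-NN class is $2$ exactly when $K\ge h=\lfloor k/2\rfloor+1$.

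For $1\le j\le j_0=\lceil\sqrt k/2\rceil$, consider the weights
\[
\ell_j^-=h-j,\qquad\ell_j^+=h+j-1 .
\]
They are all distinct, lie in $[0,k]$, and are within $\sqrt k/2+1$ of $\E K=k/2$. The two weights of a pair give different classes. There are absolute constants $\kappa_0,\kappa_1>0$ with the following two properties.

First, each of these weights has probability at least $\kappa_0/\sqrt k$. For large $k$ this is the local de Moivre--Laplace theorem, as the variance of $K$ lies in $[k/4,k/2]$. For bounded $k$, it suffices that $\Pr[K=\ell]\ge2^{-\ell}(1-\frac k{2N})^N\ge4^{-k}$ for $0\le\ell\le k$.

Second, distinguishing $\ell_j^-$ from $\ell_j^+$ with error at most $5/12$ needs at least $\kappa_1\sqrt{kN}/j$ queries. For $k\ge16$ both weights lie in $[k/4,3k/4]$, so $\bar\ell(N-\bar\ell)\ge kN/16$ and the second term of \eqref{eq:NW} applies. For $k<16$ the first term suffices.

Given $K$, the string is uniform among those of weight $K$. After a random permutation of the indices, an algorithm therefore has, on every string of weight $\ell$, its conditional error and expected cost given $K=\ell$.

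\emph{Proof of (b).} Call $j$ bad if the conditional error exceeds $1/3$ at $\ell_j^-$ or at $\ell_j^+$. Each bad $j$ contributes at least $\kappa_0/(3\sqrt k)$ to the total error. Hence at most $3\varepsilon\sqrt k/\kappa_0$ indices are bad. With $\varepsilon_0=\kappa_0/12$ this number is less than $j_0$. Some $j\le1+3\varepsilon\sqrt k/\kappa_0$ is then not bad, and the algorithm makes at least
\[
\frac{\kappa_1\sqrt{kN}}{1+3\varepsilon\sqrt k/\kappa_0}
\]
queries.

\emph{Lower bound in (c).} Let $Q_j$ be the larger of the conditional expected costs at $\ell_j^-$ and $\ell_j^+$. Stopping after $12Q_j$ queries raises the error to at most $5/12$, so $Q_j\ge\kappa_1\sqrt{kN}/(12j)$. The average cost is at least $\sum_{j\le j_0}\kappa_0Q_j/\sqrt k=\Omega(\sqrt N\log2k)$.
\end{proof}

The case $j=1$ shows that $\Omega(\sqrt{kN})$ queries are needed on worst-case training sets, so part (a) cannot hold for all data. For $k=N$ and two classes, the hard distribution is uniform. Part (c) then narrows the bounds of \cite{AdW} for the majority function to $\Omega(\sqrt N\log N)$ and $O(\sqrt N\log N\log\log N)$.

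\subsection{Accuracy for a given number of queries}

Part (a) implies that the expected accuracy of our classifier is within $\varepsilon$ of that of k-NN. We now ask whether a quantum classifier that does not imitate k-NN could be more accurate at the same cost.

Consider two classes, patterns uniformly distributed in $[0,1]^n$, and the maximum norm. Put $\eta(x)=\Pr[c=2\,|\,x]-\Pr[c=1\,|\,x]$. Fix $0<\beta\le1$, $0\le\alpha\le1/\beta$ and $C_0\ge2^{\alpha+1}n$. Let $\mathcal P$ be the family of distributions that satisfy the standard smoothness and noise conditions \cite{AT}
\begin{align}
|\eta(x)-\eta(x')|&\le\|x-x'\|^\beta,\label{eq:holder}\\
\Pr[\,0<|\eta(x)|\le t\,]&\le C_0t^\alpha\quad(t>0).\label{eq:noise}
\end{align}
The best possible prediction $c^*(x)$ is given by the sign of $\eta(x)$. The \emph{excess risk} of a prediction $\hat c$ is its error probability minus that of $c^*$, for an independent test pattern. It equals $\E\big[|\eta(x^\omega)|\,\mathbf 1\{\hat c\ne c^*(x^\omega)\}\big]$.

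\begin{theorem}\label{thm:risk}
Among quantum classifiers that make at most $Q\ge1$ queries to $N$ i.i.d. patterns, the least achievable worst-case excess risk over $\mathcal P$ is
\begin{equation}
\Theta\big(\min(N,Q^2)^{-\gamma}\big),\qquad\gamma=\frac{\beta(1+\alpha)}{2\beta+n},
\end{equation}
with constants depending on $n,\alpha,\beta,C_0$. It is attained by the classifier of Theorem \ref{thm:inst}(a). The lower bound holds even if a query returns the whole pattern.
\end{theorem}

The statistical part of the proof follows \cite{AT,CD}. The quantum part is a form of the Hellinger bound of Belovs \cite{Bel}. We include a proof, based on his tensor-power rotation, that covers continuous patterns and every $N$.

\begin{lemma}\label{lem:hell}
Let $\psi,\psi'$ be the square roots of two probability densities of a training pair, and let $H=\|\psi-\psi'\|_2$. Run an algorithm with $Q$ queries on $N$ i.i.d. pairs from either density. The two output distributions are within total variation distance $\min(2Q,\sqrt N)\,H$.
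\end{lemma}

\begin{proof}
Defer all measurements, and hold the training set in $N$ extra registers in the state $\psi^{\otimes N}$. A query becomes $O=\sum_i\ket i\!\bra i\otimes O_i$, where $O_i$ uses the $i$-th extra register as a control and does not touch the others. The output distribution is the same as for a random classical training set.

Let $R$ be the rotation of the plane spanned by $\psi,\psi'$ that takes $\psi$ to $\psi'$, extended by the identity, so that $\|R-I\|=H$. The operator $\mathcal R=R^{\otimes N}$ commutes with all gates other than queries, and
\[
\|[O,\mathcal R]\|=\max_i\|[O_i,R_i]\|\le2H .
\]
The whole circuit $\mathcal U$ thus satisfies $\|\mathcal U\mathcal R-\mathcal R\mathcal U\|\le2QH$. On the initial state, $\mathcal U\mathcal R$ gives the output distribution for $\psi'$, and $\mathcal R\mathcal U$ gives that for $\psi$. This proves the bound $2QH$. The other bound holds because the trace distance between $\psi^{\otimes N}$ and $\psi'^{\otimes N}$ is $\sqrt{1-(1-H^2/2)^{2N}}\le\sqrt NH$.
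\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:risk}]
\emph{Upper bound.} The claim is trivial for bounded $Q$. Otherwise use only the first $M=\min(N,\lfloor\kappa Q^2\rfloor)$ patterns, with
\[
k=\lceil M^{2\beta/(2\beta+n)}\rceil,\qquad W=\sqrt k .
\]
The cost is $O(\sqrt M)$, which is at most $Q$ for a small constant $\kappa$.

Fix $x^\omega$, and put $g=|\eta(x^\omega)|$ and $y=g\sqrt k$. Suppose $y\ge C_1$, where $C_1\ge1$ is a large constant. By \eqref{eq:holder}, on the ball of radius $(g/2)^{1/\beta}$ about $x^\omega$ the function $\eta$ keeps its sign and has modulus at least $g/2$. The expected number of patterns in this ball is at least $M(g/2)^{n/\beta}$, which is at least $2k$ by the choice of $k$ and $C_1$. By Chernoff's bound, the ball contains the $k$ nearest patterns except with probability $e^{-k/4}$.

Condition on positions for which it does. The lead in votes of $c^*$ is then a sum of $k$ independent signs, each of mean at least $g/2$. By Hoeffding's inequality, it is at least $kg/4$ except with probability $e^{-y^2/32}$. In that case the k-NN class is $c^*$ and $\Gamma\ge kg/8$. By \eqref{eq:tail}, our classifier then errs with probability at most $3e^{-\sqrt{y/96}}$.

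Since $k\ge y^2$, we conclude that
\[
\Pr[\hat c\ne c^*\,|\,x^\omega]\le Ce^{-\sqrt y/32}.
\]
After increasing $C$, this also holds for $y<C_1$. Split the test patterns into the sets $0<y\le1$ and $2^{i-1}<y\le2^i$, $i\ge1$. By \eqref{eq:noise}, the excess risk is at most a constant times
\[
\sum_{i\ge0}\Big(\frac{2^i}{\sqrt k}\Big)^{1+\alpha}e^{-2^{(i-1)/2}/32}
=O\big(k^{-(1+\alpha)/2}\big)=O(M^{-\gamma}).
\]

\emph{Lower bound.} Now put $M=\min(N,Q^2)$ and $q=\lceil(16M)^{1/(2\beta+n)}\rceil$. Divide the cube into $q^n$ cells of side $1/q$, and choose $\nu=\lfloor q^{n-\alpha\beta}\rfloor\ge1$ of them. On the $j$-th chosen cell let $\varphi_j(x)=\frac12\operatorname{dist}(x,\partial\,\text{cell})^\beta$, and let $\varphi_j=0$ elsewhere. For $\sigma\in\{\pm1\}^\nu$ put $\eta_\sigma=\sum_j\sigma_j\varphi_j$.

Condition \eqref{eq:holder} holds within a cell because $|a^\beta-b^\beta|\le|a-b|^\beta$. It holds between cells because each point is at most $\|x-x'\|$ from the boundary of its own cell. Condition \eqref{eq:noise} holds because $\min(1,z)\le z^{\alpha\beta}$, which gives
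\begin{align*}
\Pr[0<|\eta_\sigma|\le t]&\le\nu q^{-n}\min\{1,\,2nq(2t)^{1/\beta}\}\\
&\le(2n)^{\alpha\beta}2^\alpha t^\alpha\le C_0t^\alpha .
\end{align*}

If $\sigma$ and $\sigma'$ differ only in position $j$, then
\[
H^2=2\int\Big(1-\sqrt{1-\varphi_j^2}\Big)\le2\int\varphi_j^2\le q^{-(2\beta+n)} .
\]
By Lemma \ref{lem:hell}, for each $x^\omega$ the two output distributions are within $2\sqrt MH\le1/2$. For $x^\omega$ inside cell $j$ the two optimal classes are different, so the two probabilities of $\hat c\ne c^*$ sum to at least $1/2$. Averaging over uniform $\sigma$, the excess risk is at least
\[
\frac14\sum_j\int\varphi_j=\Omega(\nu q^{-n-\beta})=\Omega(M^{-\gamma}).\qedhere
\]
\end{proof}

\subsection{Comparison with previous proposals}

A classical algorithm with $Q$ queries sees at most $Q$ independent patterns, so Theorem \ref{thm:risk} bounds its worst-case excess risk below by $\Omega(Q^{-\gamma})$. This applies to the classical simulation described in section \ref{sec:prev}. The fully amplified $(m,p)$-based classifier of \cite{QDS} therefore has worst-case excess risk $\Omega((km)^{-\gamma})$, while it spends order $km\sqrt{m!}$ queries. For $km\le N$, our classifier reaches excess risk $O((km)^{-\gamma})$ with $O(\sqrt{km})$ queries.

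Compared with the algorithms that list the neighbors \cite{DHHM,BAG}, the gain at constant $\varepsilon$ is a factor $\sqrt k$. At the rate-optimal $k=N^{2\beta/(2\beta+n)}$ this gain is polynomial in $N$. For Lipschitz $\eta$, the cost falls from $N^{5/6}$ to $N^{1/2}$ with one attribute, and from $N^{2/3}$ to $N^{1/2}$ with four.

On the Iris dataset, Quezada et al. report a leave-one-out accuracy of $0.9533$ for the classical algorithm with $k=5$. The limiting accuracies they report are $0.9466$ for their classifier and $0.9066$ for that of Schuld et al. With the same distance and tie rules as the classical algorithm, Theorem \ref{thm:inst}(b) guarantees an expected accuracy of at least $0.9533\,(1-\delta)$, which exceeds both limits for $\delta=0.005$. This is a consequence of the theorem; we have run no simulations. Our constants are not optimized, and we claim no saving of queries on a dataset of $150$ patterns.

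\section{Conclusions}\label{sec:con}

We have given a quantum selection algorithm that matches the lower bound of Nayak and Wu, and a quantum k-NN classifier built on it. For i.i.d. data from any distribution, the classifier agrees with the classical k-NN algorithm with probability $1-\varepsilon$ at a cost $O(\sqrt N/\varepsilon)$, independent of $k$. This cost is optimal down to $\varepsilon$ of order $1/\sqrt k$, where it meets the cost of listing the neighbors. On the family of distributions of Theorem \ref{thm:risk}, the classifier also has the best error rate that any quantum algorithm can achieve with the same number of queries.

All these bounds concern queries, and a practical advantage still requires efficient coherent access to the data. Two questions remain open. We have not determined the optimal dependence on the number of classes, and a factor $\log\log k$ separates the two bounds in Theorem \ref{thm:main}(c).

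\begin{thebibliography}{99}

\bibitem{FH} E. Fix and J. L. Hodges, \emph{Discriminatory analysis. Nonparametric discrimination: consistency properties}, Report 4, USAF School of Aviation Medicine (1951).

\bibitem{AT} J.-Y. Audibert and A. B. Tsybakov, Fast learning rates for plug-in classifiers, Ann. Statist. \textbf{35}, 608 (2007).

\bibitem{CD} K. Chaudhuri and S. Dasgupta, Rates of convergence for nearest neighbor classification, Adv. Neural Inf. Process. Syst. \textbf{27} (2014).

\bibitem{DH} C. D\"urr and P. H\o yer, A quantum algorithm for finding the minimum, arXiv:quant-ph/9607014 (1996).

\bibitem{DHHM} C. D\"urr, M. Heiligman, P. H\o yer and M. Mhalla, Quantum query complexity of some graph problems, SIAM J. Comput. \textbf{35}, 1310 (2006).

\bibitem{NW} A. Nayak and F. Wu, The quantum query complexity of approximating the median and related statistics, Proc. 31st STOC, 384 (1999); arXiv:quant-ph/9804066.

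\bibitem{AdW} A. Ambainis and R. de Wolf, Average-case quantum query complexity, J. Phys. A \textbf{34}, 6741 (2001); arXiv:quant-ph/9904079.

\bibitem{Liu} A. Liu, Q. Han, L. Xia and N. Yu, Accelerating voting by quantum computation, Proc. UAI (2023); arXiv:2301.02995.

\bibitem{Schuld} M. Schuld, I. Sinayskiy and F. Petruccione, Quantum computing for pattern classification, Proc. PRICAI, 208 (2014).

\bibitem{QDS} L. F. Quezada, S.-H. Dong and G.-H. Sun, Quantum version of the k-NN classifier based on a quantum sorting algorithm, arXiv:2204.03761 (2022).

\bibitem{WKS} N. Wiebe, A. Kapoor and K. M. Svore, Quantum algorithms for nearest-neighbor methods for supervised and unsupervised learning, Quantum Inf. Comput. \textbf{15}, 318 (2015); arXiv:1401.2142.

\bibitem{BAG} A. Basheer, A. Afham and S. K. Goyal, Quantum $k$-nearest neighbors algorithm, arXiv:2003.09187 (2020).

\bibitem{GJW} M. Gao, Z. Ji and Q. Wang, Quantum approximate $k$-minimum finding, LIPIcs \textbf{351}, 51 (2025).

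\bibitem{Wu} H. Wu, Quantum ordinal optimization under a fixed comparison budget, arXiv:2610.15791 (2026).

\bibitem{BCG} G. Biau, F. C\'erou and A. Guyader, On the rate of convergence of the bagged nearest neighbor estimate, J. Mach. Learn. Res. \textbf{11}, 687 (2010).

\bibitem{MIK} K. Miyamoto, M. Iwamura and K. Kise, A quantum algorithm for finding $k$-minima, arXiv:1907.03315 (2019).

\bibitem{BHMT} G. Brassard, P. H\o yer, M. Mosca and A. Tapp, Quantum amplitude amplification and estimation, Contemp. Math. \textbf{305}, 53 (2002).

\bibitem{BBHT} M. Boyer, G. Brassard, P. H\o yer and A. Tapp, Tight bounds on quantum searching, Fortschr. Phys. \textbf{46}, 493 (1998).

\bibitem{FR} R. W. Floyd and R. L. Rivest, Expected time bounds for selection, Commun. ACM \textbf{18}, 165 (1975).

\bibitem{Bel} A. Belovs, Quantum algorithms for classical probability distributions, Proc. ESA (2019); arXiv:1904.02192.

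\end{thebibliography}

\end{document}
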